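# A Classification of Jointly Elicitable Coherent Risk Measures

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which law-invariant coherent risk measures can be obtained, like the Expected Shortfall (ES), by minimizing an expected loss over two parameters. The auxiliary parameter is arbitrary, and we assume only that the minimization problem is smooth and nondegenerate. Such a risk measure either belongs to an explicit family joining ES and the expectiles, or is the location parameter of a convex system of location-scale equations. We characterize the systems that admit a loss function and construct a loss for each of them. Among risk measures that are quasi-concave under mixing, the class has finitely many parameters and is governed by the hypergeometric differential equation. Without this property, it is infinite-dimensional.

*Keywords:* Coherent Risk Measure, Elicitation Complexity, Expected Shortfall, Joint Elicitability, M-estimation

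## 1. Introduction

A risk measure used for capital requirements has to meet an economic and a statistical demand. The economic one is coherence (Artzner et al., 1999). The statistical one is elicitability: the risk measure should minimize an expected loss, so that forecasts can be ranked and regression models can be fitted (Gneiting, 2011). The two demands are nearly incompatible, as expectiles are the only law-invariant risk measures that meet both (Weber, 2006; Bellini and Bignozzi, 2015; Ziegel, 2016; Delbaen et al., 2016).

One auxiliary parameter changes this picture. Fissler and Ziegel (2016) prove that the ES is elicitable together with the Value-at-Risk (VaR), and Dimitriadis and Bayer (2017) build a joint regression on this fact. Their asymptotic theory rests on two estimating equations that form the gradient of a loss with a nonsingular, block-diagonal Hessian. This raises the question of which other coherent risk measures admit such a construction.

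The question is the first open case, for coherent risk measures, of describing the functionals of a given elicitation complexity (Frongillo et al., 2016; Frongillo and Kash, 2021). The known answers fix the auxiliary parameter or its role. Wang and Wei (2020) show, under a continuity condition, that the ES is the only comonotonic-additive coherent risk measure that is elicitable together with the VaR. Embrechts et al. (2021) show, also under a continuity condition, that it is the only coherent Bayes risk measure. Frongillo and Kash (2021) and Jia (2026) compute the complexity of given functionals, namely Bayes risks and central moments.

In this paper, we give a necessary and sufficient condition without prescribing the auxiliary parameter, without comonotonic additivity and without a Bayes risk structure. We reverse the analysis of Dimitriadis and Bayer (2017): the estimating equations are now the unknowns. Coherence makes the influence function convex and forces the equations to be of location-scale form, with one family of exceptions. Symmetry and positivity of the Hessian then decide which equations come from a loss. The use of this symmetry goes back to Osband (1985) and Fissler and Ziegel (2016).

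Some regularity is unavoidable, because a single real number can encode a whole distribution. We work with smooth expected losses and nonsingular Hessians, and we make no claim about degenerate minimization problems.

Section 2 introduces the framework and states the results. Section 3 contains examples, and Section 4 concludes. The proofs are given in Appendices A and B.

## 2. Methodology

### 2.1. The Joint Elicitation Framework

Positive values of $Y$ represent losses. Let $\rho$ be a real-valued, law-invariant coherent risk measure on the sub-Gaussian random variables of an atomless probability space. That is, $\rho$ is monotone and subadditive, and $\rho(b+cY)=b+c\rho(Y)$ for $c>0$.

We study $\rho$ on the class $\mathcal G$ of finite mixtures of nondegenerate normal laws. A coherent risk measure that is finite on some $L^p$ with $p<\infty$ is norm continuous, and is therefore determined by its values on $\mathcal G$. A *segment* is a family of mixtures $(1-\varepsilon)P+\varepsilon Q$.

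Functions are identified if they agree almost everywhere. Their derivatives are taken in the sense of distributions, and expectations of derivatives are defined through integration by parts. Such an expression is zero, or nonnegative, exactly when all its expectations under $\mathcal G$ are, as one sees by letting the variance tend to zero.

**Assumption 2.1 (Regularity Conditions).** There are an open set $D\subseteq\mathbb R^2$ and a loss $S:D\times\mathbb R\to\mathbb R$, with finite expectations $\bar S(\theta,P)=\mathbb E_PS(\theta,Y)$, such that the following holds.

- ($\mathcal A$-1) The map $(\theta,m,v)\mapsto\bar S(\theta,\mathcal N(m,v))$ is smooth. Furthermore, $\nabla_\theta\bar S(\theta,P)=\mathbb E_PV(\theta,Y)=:\bar V(\theta,P)$, where the two components of $V(\theta,\cdot)$ are linearly independent $\mathcal G$-integrable functions.
- ($\mathcal A$-2) For $P\in\mathcal G$, the function $\bar S(\cdot,P)$ has a unique minimizer $\Gamma(P)$, at which its Hessian $\Lambda(P)$ is positive definite. The minimizer is continuous in the weights, means and variances of $P$.
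- ($\mathcal A$-3) On $\mathcal G$, it holds that $\rho=f\circ\Gamma$ for a smooth function $f:D\to\mathbb R$.

In this case, we call $\rho$ *regularly 2-elicitable*. The two nondegeneracy conditions correspond to nonsingular factors in the sandwich covariance of the M-estimator. The loss itself may have kinks, as it does for the pair VaR and ES. We assume no equivariance of $S$ or $\Gamma$.

Two constructions appear in the classification. Write $q_\alpha$ for the $\alpha$-quantile, and recall that $\mathrm{ES}_\alpha(Y)=\min_q\{q+\mathbb E(Y-q)_+/(1-\alpha)\}$ (Rockafellar and Uryasev, 2002).

**Definition 2.2 (Mixed Shortfall).** Let $\alpha\in(0,1)$ and $w_0,w_1,w_2\ge0$ with $w_0+w_2>0$. The *mixed shortfall* of $Y$ is the solution $r$ of
$$w_0\,\mathbb E(Y-r)+w_1\,\mathbb E(Y-r)_++w_2\,(\mathrm{ES}_\alpha(Y)-r)=0 .$$
Equivalently, $\mathbb E\,h_{r,q_\alpha}(Y)=0$, where
$$h_{r,q}(y)=w_0(y-r)+w_1(y-r)_++w_2\Big(q-r+\frac{(y-q)_+}{1-\alpha}\Big).$$

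The choice $w_2=0$ gives the coherent expectiles, and $w_0=w_1=0$ gives the ES.

For a two-dimensional space $T$ of $\mathcal G$-integrable functions of $x$, let $L(T)$ be the set of $P\in\mathcal G$ under which all elements of $T$ have mean zero. We call $T$ *solvable* if, for every $Y$ with law in $\mathcal G$, there are $r\in\mathbb R$ and $s>0$ such that $(Y-r)/s$ has its law in $L(T)$.

**Definition 2.3 (Convex System).** A *convex system* is a solvable two-dimensional space $T$ of one of the following forms.

- ($\mathcal C$-1) $T=\operatorname{span}(\psi,x\psi')$, where $\psi$ is convex and nondecreasing. We then put $\psi_1=\psi_2=\psi$.
- ($\mathcal C$-2) $T=\operatorname{span}(\psi_1,\psi_2)$, where $\psi_1,\psi_2$ are convex and nondecreasing. Moreover, there are $\tau_1,\tau_2\in T$ such that $x\psi_1'-\tau_1$ and $\tau_2-x\psi_2'$ are nonnegative and nonzero.

Its risk measure is
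$$\rho_T(Y)=\inf\Big\{r:\ \text{for some }s>0,\ \ \mathbb E\,\psi_i\Big(\frac{Y-r}{s}\Big)\le0\ \text{ for } i=1,2\Big\}.$$

Lemma B.2 shows that the solution $(r,s)$ is unique and that $r=\rho_T(Y)$. For ($\mathcal C$-1), $\rho_T$ is a shortfall risk measure (Föllmer and Schied, 2002) optimized over a scale, in the spirit of Haezendonck and Goovaerts (1982).

**Definition 2.4 (Loss Conditions).** We consider two conditions on a convex system $T$. In both, $X$ has an arbitrary fixed law in $L(T)$.

- ($\mathcal H$) There are a basis $A,B$ of $T$ and $k\in\mathbb R$ such that $B'=xA'-kA$, and the following matrix is positive definite:
$$M=\mathbb E\begin{pmatrix}A'(X)&B'(X)\\ XA'(X)&XB'(X)\end{pmatrix}.\tag{2.1}$$
- ($\mathcal F$) There is a basis $\chi_1,\chi_2$ of $T$ such that
$$l_2\chi_1'=a_1\chi_1+c\chi_2,\qquad l_1\chi_2'=a_2\chi_2,\qquad \mathbb E\,l_i(X)\chi_i'(X)>0\quad(i=1,2),$$
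for constants $a_1,a_2,c$. Here $l_1=x-x_1$, and either $l_2=1$, or $l_2=x-x_2$ with $x_2\ne x_1$ and $c\ge0$.

### 2.2. Classification Results

**Theorem 2.5.** Mixed shortfalls and the risk measures $\rho_T$ are coherent and law-invariant. Every mixed shortfall is regularly 2-elicitable, with the loss
$$S(r,q,y)=q+\frac{(y-q)_+}{1-\alpha}+\int_r^\infty e^{-t^2}h_{t,q}(y)\,dt .\tag{2.2}$$
If $T$ satisfies ($\mathcal H$) or ($\mathcal F$), then $\rho_T$ is regularly 2-elicitable. Under ($\mathcal H$) with $k\ne-1$, a loss is
$$S(r,s,y)=s^{k+1}\,\Psi\Big(\frac{y-r}{s}\Big),\qquad \Psi=\frac{xA-B}{k+1}.\tag{2.3}$$
Losses for the remaining cases are given in the proof.

The main result is the converse.

**Theorem 2.6.** Every regularly 2-elicitable law-invariant coherent risk measure coincides on $\mathcal G$ with a mixed shortfall, or with $\rho_T$ for a convex system $T$ satisfying ($\mathcal H$) or ($\mathcal F$).

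The next two results describe the size of this class. We call $\rho$ *quasi-concave under mixing* if all sets $\{P\in\mathcal G:\rho(P)\ge r\}$ are convex. All spectral risk measures have this property.

**Theorem 2.7.** A regularly 2-elicitable $\rho$ is quasi-concave under mixing if and only if it is a mixed shortfall or the system in Theorem 2.6 can be taken of the form ($\mathcal C$-1). In the latter case, there are constants $b_0,\dots,b_3$ with
$$x(1+b_0x)\,\psi''=(b_1+b_2x)\,\psi'+b_3\,\psi .\tag{2.4}$$

Equation (2.4) is the hypergeometric equation or its confluent form. It has at most two finite singular points, so these risk measures depend on finitely many real parameters.

**Theorem 2.8.** For a probability measure $\nu$ on $(0,1]$, let $\rho_\nu(Y)$ be the first coordinate of the minimizer of
$$(r,s)\mapsto\mathbb E\Big[(Y-r)^2+s^2+\int(Y-r-zs)_+^2\,\nu(dz)\Big].\tag{2.5}$$
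Then $\rho_\nu$ is coherent and regularly 2-elicitable, and it determines $\nu$ up to at most two real parameters. In particular, the class in Theorem 2.6 is infinite-dimensional.

**Remark 2.9 (Solvability).** By Lemma B.2, a space of the form ($\mathcal C$-1) or ($\mathcal C$-2) is solvable as soon as $L(T)\neq\emptyset$, with one possible exception. The exception occurs when the pairs of slopes of $\psi_1$ and $\psi_2$ at $\pm\infty$ are finite, positive and proportional.

**Remark 2.10 (Diagonal Hessians).** The proof shows that quasi-concavity holds exactly when, on each level set of $\Gamma$, one linear change of the auxiliary parameter makes all Hessians diagonal. Theorem 2.7 thus identifies the risk measures that share this feature of the regression of Dimitriadis and Bayer (2017).

### 2.3. Choice of the Loss Function

Under ($\mathcal H$), the loss (2.3) is translation invariant and positively homogeneous. The risk measure is then an M-functional of location with a concomitant scale in the sense of Huber (1964).

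Under ($\mathcal F$), the equation for $\chi_2$ gives
$$\chi_2=\kappa_+(x-x_1)_+^{a_2}-\kappa_-(x-x_1)_-^{a_2}.$$
Hence $r+x_1s$ is a quantile, an expectile or another power quantile, and it is identified by an equation of its own. This is the triangular structure found by Fissler and Ziegel (2016). By Theorem 2.6, these two mechanisms and (2.2) account for all regularly 2-elicitable coherent risk measures.

## 3. Examples

The first two examples use functions $\psi$ with $\inf\psi<0<\psi(0)$ and superlinear growth at $+\infty$. For these, the root $r(s)$ of $\mathbb E\psi((Y-r)/s)=0$ tends to infinity as $s\to0$ and as $s\to\infty$. Its minimizer solves both equations of ($\mathcal C$-1), so $T$ is solvable.

**Known risk measures.** Let $\beta\in(0,1)$.

- The function $\psi=e^x-\beta$ gives the entropic VaR (Ahmadi-Javid, 2012). It satisfies ($\mathcal H$) with $A=\psi$, $B=x\psi'-\psi$ and $k=0$.
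- The function $\psi=(1+x)_+^p-\beta$ with $p>1$ gives the higher moment risk measures (Krokhmal, 2007). It satisfies ($\mathcal H$) with $A=(1+x)_+^{p-1}-\beta$, $B=(1-1/p)\psi-A$ and $k=0$.

**A confluent hypergeometric family.** For $0<b<a<1$ and $Z\sim\mathrm{Beta}(1-a,a-b)$, let
$$\psi(x)={}_1F_1(-a;-b;x)=1+\frac ab\,\mathbb E\,\frac{e^{xZ}-1}{Z}.$$
This function is convex and increasing, tends to $-\infty$ on the left, and solves $x\psi''=(b+x)\psi'-a\psi$. Condition ($\mathcal H$) holds with $A=\psi$, $B=x\psi'-(1+b)\psi$ and $k=a$, since $M=\operatorname{diag}(\mathbb E\psi',\mathbb EX^2\psi'')$. We are not aware of an earlier appearance of these risk measures.

**A triangular system.** Let $C>1$, $0<t\le\log C$ and $u=x+t$. Put $\psi_1=e^u-C$ and $\psi_2=u$. Then $x\psi_2'<\psi_2$ and $x\psi_1'\ge(1+\log C-t)\psi_1$, so ($\mathcal C$-2) holds. Condition ($\mathcal F$) holds with $l_1=u$, $l_2=1$, $\chi_2=u$ and $\chi_1=\psi_1-Cu$. The risk measure is $\mathbb EY+ts$, where $s$ solves $\mathbb Ee^{(Y-\mathbb EY)/s}=C$.

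## 4. Conclusion

We classify the law-invariant coherent risk measures that arise from a smooth, nondegenerate minimization over two parameters. Apart from the mixed shortfalls, they are the location parameters of convex systems with a homogeneous or a triangular loss. The quasi-concave ones form a family with finitely many parameters, while the whole class is infinite-dimensional. Each member comes with an explicit loss, which can serve for forecast comparison and as the objective of a joint regression. Degenerate losses and the case of three or more parameters remain open.

## Appendix A. Proofs

Throughout, *homogeneous* means positively homogeneous of degree one. On the half-plane $\{(r,s):s>0\}$, we write $x=(y-r)/s$ and $X=(Y-r)/s$.

To $l_i=x-x_i$ we attach the vector field $v_i=\partial_s-x_i\partial_r$, which leaves $q_i=r+x_is$ fixed. To $l_i=1$ we attach $v_i=\partial_r$. In both cases, $v_ix=-l_i(x)/s$. Suppose that a basis $\chi_1,\chi_2$ satisfies
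$$l_2\chi_1'=a_1\chi_1+c_1\chi_2,\qquad l_1\chi_2'=c_2\chi_1+a_2\chi_2 .\tag{A.1}$$
Comparing mixed derivatives, we see that the prescription $v_i\bar S=-F_i(r,s)\,\mathbb E\chi_i(X)$ is integrable for all laws exactly when
$$s\,v_2F_1=a_1F_1-c_2F_2,\qquad s\,v_1F_2=a_2F_2-c_1F_1 .\tag{A.2}$$

### Proof of Theorem 2.5

The acceptance set of a mixed shortfall is $\{Y:w_0\mathbb EY+w_1\mathbb EY_++w_2\mathrm{ES}_\alpha(Y)\le0\}$, which is a monotone convex cone. The same holds for $\{Y:\mathbb E\psi_i(Y/s)\le0,\ i=1,2,\text{ for some }s>0\}$, because $(y,s)\mapsto s\psi_i(y/s)$ is sublinear. Finiteness of $\rho_T$ is shown in the proof of Lemma B.2. This gives coherence.

For (2.2), we have
$$\partial_r\bar S=-e^{-r^2}\mathbb Eh_{r,q}(Y),\qquad \partial_q\bar S=\Big(1+w_2\int_r^\infty e^{-t^2}dt\Big)\frac{P(Y\le q)-\alpha}{1-\alpha}.$$
For every $r$, the unique minimizer in $q$ is $q_\alpha$. As $\mathbb Eh_{r,q_\alpha}(Y)$ is strictly decreasing in $r$, the unique minimizer in $r$ is the mixed shortfall. The Hessian at this point is diagonal with positive entries, and Assumption 2.1 follows.

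Now let $T$ be a convex system. By Lemma B.2, the solution $\Gamma(P)=(\rho_T(P),s)$ is unique and smooth. By equivariance, $\Gamma$ maps onto the half-plane.

Under ($\mathcal H$), the loss (2.3) has gradient $-s^k(A,B)(x)$. If $k=-1$, then $xA-B$ is a constant $b$, and we use $S=\Psi(x)+b\log s$ with $\Psi'=A$. In both cases, the Hessian at $\Gamma(P)$ is $s^{k-1}M$.

Under ($\mathcal F$), we solve (A.2) with $c_1=c$ and $c_2=0$. If $l_2=x-x_2$, take
$$F_1=s^{a_1}e^{-q_2^2},\qquad F_2=s^{a_2}\Big(1+c\int_s^\infty u^{a_1-a_2-1}e^{-(q_1+(x_2-x_1)u)^2}du\Big).$$
If $l_2=1$, put $s_*=\infty$ for $c\ge0$ and $s_*=0$ for $c<0$, and take
$$F_1=e^{a_1q_1/s-s^2-s^{-2}},\qquad F_2=s^{a_2}\Big(1+c\int_s^{s_*}u^{-a_2-1}e^{a_1q_1/u-u^2-u^{-2}}du\Big).$$
These functions are smooth and positive. Define $S(\cdot,y)$ by integrating $v_iS=-F_i\chi_i(x)$ along the straight line from $(0,1)$. By Fubini's theorem and (A.2), $\bar S$ has the prescribed gradient. In the basis $v_1,v_2$, its Hessian at $\Gamma(P)$ is diagonal with entries $F_i\,\mathbb E(l_i\chi_i')/s$.

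Under either condition, the Hessian is nonsingular on the convex set $L(T)$ by Lemma B.2(i), and it is positive definite at one of its points. It is therefore positive definite at $\Gamma(P)$ for every $P$.

It remains to prove that $\Gamma(P)$ is the global minimizer. Given $\theta\neq\Gamma(P)$, choose $Q$ with $\Gamma(Q)=\theta$. Put $P_\varepsilon=(1-\varepsilon)P+\varepsilon Q$, $\theta_\varepsilon=\Gamma(P_\varepsilon)$ and $z_\varepsilon=\bar V(\theta_\varepsilon,Q)-\bar V(\theta_\varepsilon,P)$. Then $\bar V(\theta_\varepsilon,P)=-\varepsilon z_\varepsilon$ and $\dot\theta_\varepsilon=-\Lambda(P_\varepsilon)^{-1}z_\varepsilon$, so that
$$\frac{d}{d\varepsilon}\bar S(\theta_\varepsilon,P)=\varepsilon\,z_\varepsilon^\top\Lambda(P_\varepsilon)^{-1}z_\varepsilon\ge0 .$$
This derivative does not vanish identically, since $\theta_\varepsilon$ is not constant. Hence $\bar S(\theta,P)>\bar S(\Gamma(P),P)$. ∎

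### Proof of Theorem 2.6

For $\theta\in\Gamma(\mathcal G)$, let $L_\theta=\Gamma^{-1}(\theta)$, and let $T_\theta$ be the span of the components of $V(\theta,\cdot)$. By the implicit function theorem, $\Gamma$ is smooth in the parameters of the mixture. For an increasing affine map $g$, we write $gP$ for the image of $P$.

**Step 1: Influence functions.** Let $P\in L_\theta$ and $r=\rho(P)$. The derivative of $\rho((1-\varepsilon)P+\varepsilon Q)$ at $\varepsilon=0$ is $\mathbb E_Q\varphi_P$, where
$$\varphi_P=-\nabla f(\theta)^\top\Lambda(P)^{-1}V(\theta,\cdot)\in T_\theta .$$
This function depends only on $\rho$. Consequently, $\varphi_{gP}(b+cy)=c\,\varphi_P(y)$ for $g(y)=b+cy$.

Let $Z$ have law $(1-\varepsilon)P+\varepsilon\mathcal N(m,v)$. Let $E$ be the event that it is drawn from the second component, and let $R$ be an independent random sign. The two variables $Z\pm tR\,1_E$ have the same law and average $Z$, so $\rho(Z)\le\rho(Z+tR1_E)$. Also, $\rho(Z)\le\rho(Z+t1_E)$ for $t>0$. Differentiating in $\varepsilon$ shows that $m\mapsto\mathbb E_{\mathcal N(m,v)}\varphi_P$ is convex and nondecreasing. Letting $v\to0$, we find that $\varphi_P$ is convex and nondecreasing.

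Let $\xi(P)$ and $\zeta(P)$ be the velocities of $\Gamma$ when $P$ is translated and when it is dilated about $r$. Differentiating the first-order condition gives
$$\Lambda(P)\xi(P)=-\mathbb E_PV',\qquad\Lambda(P)\zeta(P)=-\mathbb E_P(Y-r)V',\tag{A.3}$$
where the prime denotes the derivative in $y$. Equivariance of $\rho$ gives $\nabla f\cdot\xi=1$ and $\nabla f\cdot\zeta=0$. Therefore
$$\mathbb E_P\varphi_P'=1,\qquad \mathbb E_P(Y-r)\varphi_P'=0 .\tag{A.4}$$

**Step 2: Equivariance of the level sets.** We call $L_\theta$

- *flat* if all $\varphi_P$ with $P\in L_\theta$ are homogeneous in $y-r$,
- *simple* if they are proportional but not homogeneous,
- *skew* if they are not all proportional.

By Lemma B.1, exactly one case occurs. We claim that every $g$ maps a simple or skew level set onto a level set of the same kind, and that $\zeta\ne0$ on such level sets.

Let $L_\theta$ be skew, and choose linear coordinates with $\nabla f(\theta)=(1,0)$. Then $\varphi_P$ is proportional to $\Lambda_{22}V_1-\Lambda_{12}V_2$, so $\Lambda_{12}/\Lambda_{22}$ is not constant on $L_\theta$. Write $\xi=(1,\xi_2)$ and $\zeta=(0,\zeta_2)$, and let $z$ be $\xi_2$ or $\zeta_2$. The entries of $\Lambda$ are affine on $L_\theta$, and by (A.3) so are $z\Lambda_{12}$ and $z\Lambda_{22}$.

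On a segment whose endpoints have different ratios, $\Lambda_{12}$ and $\Lambda_{22}$ are coprime linear forms in the two mixture weights. The identity $(z\Lambda_{22})\Lambda_{12}=(z\Lambda_{12})\Lambda_{22}$ then forces $z$ to be constant on the segment. Two laws with equal ratios can be compared with a third one. Thus $\xi$ and $\zeta$ are constant on $L_\theta$.

If $\zeta=0$, then (A.3) and Lemma B.3(ii) show that $T_\theta$ is invariant under $(y-r)\partial_y$, and hence under dilations about $r$. By Lemma B.1, $L_\theta$ would then be flat. So $\zeta\neq0$.

By Lemma B.3(iii), the parameters of skew level sets form an open set, on which $\xi$ and $\zeta$ are smooth vector fields. Let $g_u$ be the group of translations, or of dilations about $r$. As long as the curve $u\mapsto\Gamma(g_uP)$ stays in this open set, it is an integral curve of $\xi$ or $\zeta$. It is therefore the same for all $P\in L_\theta$, and by continuity this also holds at a first exit time. At that time, the level set contains two laws with nonproportional influence functions, so it is still skew and no exit occurs. Thus $gL_\theta$ lies in a skew level set, and applying $g^{-1}$ gives equality.

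Now let $L_\theta$ be simple and $P\in L_\theta$. By (A.4) and Lemmas B.1 and B.3(ii),
$$T_\theta=\operatorname{span}\big(\varphi_P,(y-r)\varphi_P'\big).$$
The level set of $gP$ is not flat, and it is not skew by the previous paragraph. The same formula therefore applies to it, and Lemma B.3(i) shows that it equals $gL_\theta$. Finally, $\zeta(P)\neq0$ by (A.3), since $\mathbb E_P(Y-r)^2\varphi_P''>0$.

**Step 3: Orbits.** Fix a level set $L$ that is not flat, translated so that $\rho=0$ on it. Let $T$ be its space of estimating functions. If $L$ is simple, $T$ has the form ($\mathcal C$-1).

If $L$ is skew, the convex nondecreasing elements of $T$ form a closed, pointed, two-dimensional cone. Let $\psi_1,\psi_2$ generate its extreme rays. For $P\in L$, the vector $(\mathbb E_PX\psi_1',\mathbb E_PX\psi_2')$ is nonzero, because $\zeta\ne0$. By (A.4), its entries have weakly opposite signs. Since $L$ is convex, we can label the rays so that
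$$\mathbb E_PX\psi_1'\ge0\ge\mathbb E_PX\psi_2'\qquad\text{for all }P\in L.$$
Lemma B.3(ii) provides $\tau_1$ and $\tau_2$. If $x\psi_i'=\tau_i$, all influence functions on $L$ would be multiples of $\psi_i$. Hence $T$ has the form ($\mathcal C$-2).

Let $\mathcal O=\bigcup_g gL$ be the *orbit* of $L$. By Lemma B.2, $\rho=\rho_T$ on $\mathcal O$. The map that sends $(r,s)$ to the parameter of the level set $r+sL$ is injective by Lemma B.2. Its partial derivatives $\xi$ and $\zeta/s$ are independent. We may therefore use $(r,s)$ as coordinates on the open set $\Gamma(\mathcal O)$.

Orbits are thus open along segments, and distinct orbits are disjoint. In particular, a boundary point of an orbit along a segment lies in a flat level set.

**Step 4: The space $T$ satisfies ($\mathcal H$) or ($\mathcal F$).** In the new coordinates,
$$\nabla\bar S=-\mathbb E\,(A_{r,s},B_{r,s})(X),$$
where $A_{r,s},B_{r,s}$ is a basis of $T$ that depends smoothly on $(r,s)$. Equality of the mixed derivatives reads
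$$xA_{r,s}'-B_{r,s}'=s\,(\partial_sA_{r,s}-\partial_rB_{r,s})\in T .\tag{A.5}$$
Let $(A,B)$ be the basis at $(0,1)$, and let $M(P)$ be its matrix (2.1) for $P\in L$. Write $(A_{r,s},B_{r,s})=(A,B)N_{r,s}$. Then $M(P)N_{r,s}/s$ is a Hessian at a minimizer, so it is symmetric and positive definite. We distinguish three cases according to the dimension $d$ of the span of $\{M(P):P\in L\}$.

*Case $d=3$.* Here $N_{r,s}=F(r,s)I$ with $F>0$. Write $xA'-B'=kA+k'B$. Then (A.5) gives $sF_s=kF$ and $sF_r=-k'F$. These equations are compatible only if $k'=0$, so ($\mathcal H$) holds.

*Case $d=1$ does not occur.* In this case $L$ is simple, and $T=\operatorname{span}(\psi,x\psi')$. By Lemma B.3(ii),
$$(x\psi')'-b\psi'\in T,\qquad x(x\psi')'-b'\psi'\in T$$
for constants $b$ and $b'$, where $b'=\mathbb EX^2\psi''/\mathbb E\psi'>0$. Eliminating $(x\psi')'$ gives $p\psi'=l\psi$ for polynomials $p\ne0$ and $l$ of degrees at most two and one.

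Let $x_0<0$ be the zero of $\psi$. Then $p(x_0)=0$, so $(x-x_0)\psi'/\psi$ is a quotient of polynomials of degree at most one. By convexity, it is locally bounded, lies in $[0,1]$ for $x<x_0$, and tends to one at $x_0$. It is therefore identically one. But then $x_0\psi'=x\psi'-\psi$ is a nonzero element of $T$ of constant sign, contradicting Lemma B.1.

*Case $d=2$.* A two-dimensional space of symmetric matrices that contains a positive definite matrix is diagonalized by one congruence. We scale the diagonalizing vectors $v_1,v_2$ as at the beginning of this appendix, with $l_1$ nonconstant. Put
$$\chi_i=(A,B)v_i,\qquad\lambda_i(P)=\mathbb E_P\,l_i\chi_i'>0 .$$
The ratio $\lambda_1/\lambda_2$ is not constant on $L$. The off-diagonal entries vanish on $L$, so Lemma B.3(ii) gives (A.1). Symmetry of all $M(P)N_{r,s}$ makes $v_1,v_2$ eigenvectors of $N_{r,s}$. Hence $v_i\bar S=-F_i\mathbb E\chi_i(X)$, where $F_1,F_2$ are positive and solve (A.2). Moreover, for $P\in L$,
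$$\varphi_P=\frac{l_1(0)}{\lambda_1(P)}\chi_1+\frac{l_2(0)}{\lambda_2(P)}\chi_2 .\tag{A.6}$$
Any solution of (A.2) of the form $F_i=m_is^k$ with $m_1,m_2>0$ yields ($\mathcal H$), through (A.5). We show that such a solution exists unless ($\mathcal F$) holds.

*(a) Suppose that $l_2=x-x_2$.* We need a positive eigenvector of
$$\begin{pmatrix}a_1&-c_2\\-c_1&a_2\end{pmatrix}.$$
If $c_1c_2>0$, it exists by the Perron–Frobenius theorem. If $c_1,c_2\ge0$ and $c_1c_2=0$, then ($\mathcal F$) holds after relabelling. In the remaining case, we may assume that $c_1<0\le c_2$.

The eigenvalues are real. Otherwise, (A.1) would make $(\chi_1,\chi_2)$ wind around the origin infinitely often as $x\to\infty$, and $\varphi_P$ would have arbitrarily large zeros.

Put $U_i=s^{-a_i}F_i$. By (A.2),
$$v_2U_1\le0,\qquad v_1U_2=|c_1|\,s^{a_1-a_2-1}U_1 .$$
Consider the part $s\le1$ of a line $q_1=\text{const}$. Following $v_2$ from any of its points up to $s=1$ leads into a fixed compact set, so $U_1$ is bounded away from zero on this part. Since $U_2>0$, the integral $\int_0^1s^{a_1-a_2-1}ds$ must be finite, that is, $a_1>a_2$. The larger eigenvalue $k$ then exceeds $a_2$, and $(k-a_2,|c_1|)$ is a positive eigenvector.

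*(b) Suppose that $l_2=1$.* We have $c_1\ne0$, since otherwise $\chi_1$ would be an exponential function and have constant sign. If $c_2=0$, then ($\mathcal F$) holds. Let $c_2\ne0$. It suffices to prove that $a_1,c_2>0$, as we can then take $(m_1,m_2)=(c_2,a_1)$ and $k=a_2-c_1c_2/a_1$. By (A.1),
$$l_1\chi_1''=(a_1l_1+a_2)\chi_1'+(c_1c_2-a_1a_2)\chi_1,\qquad T=\operatorname{span}(\chi_1,\chi_1').\tag{A.7}$$
If $a_1=0$, this reduces to Bessel's equation, whose solutions oscillate on the half-line $c_1c_2l_1<0$. This again contradicts the monotonicity of $\varphi_P$.

So $a_1\ne0$, and (A.7) is Kummer's equation. Put $\sigma=a_2-c_1c_2/a_1$. At each of $\pm\infty$, the system has a power solution and an exponential solution (Olver, 1974, Chapter 7), with respective asymptotics
$$\chi_2\sim|x|^\sigma,\ \ \chi_1\sim-\frac{c_1}{a_1}\chi_2\qquad\text{and}\qquad \chi_1\sim|x|^{a_2-\sigma}e^{a_1x},\ \ \chi_2\sim\frac{c_2}{a_1x}\chi_1 .$$

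Suppose first that $\chi_1$ does not grow exponentially. Since $\lambda_1/\lambda_2$ varies, we can choose $P$ so that the leading power terms in (A.6) do not cancel. The growth bounds of Lemma B.1 then force $\sigma=1$. They also show that $\chi_1'$ has nonzero limits of the same sign at $\pm\infty$.

For $\sigma=1$, the power solution is linear, so $\chi_1''=0$ on the half-line $a_1l_1>0$. On the other half-line, $\chi_1''$ has constant sign, because $l_1\chi_1'''=(a_1l_1+a_2-1)\chi_1''$. Finally, $\chi_1'$ is continuous, since $\chi_1$ and $\varphi_P$ are continuous and span $T$. Thus $\chi_1'\in T$ is monotone and has constant sign, a contradiction.

Hence $\chi_1$ grows exponentially at one end, and so does $\varphi_P$. By Lemma B.1, this end is $+\infty$, so $a_1>0$. There, $l_1\chi_1'$ is of larger order than $\chi_2'$ and than every element of $T$. As $\lambda_1>0$ on $L$, Lemma B.3(ii) shows that $l_1\chi_1'$ dominates an element of $T$. It follows that $\chi_1\to+\infty$.

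If $c_2<0$, choose $x_0>0$ with $\chi_2(x_0)<0<\chi_1(x_0)$. Since $\varphi_P(x_0)\ge\varphi_P(0)\ge0$ for all $P\in L$, equation (A.6) gives $\lambda_2\ge\omega\lambda_1$ on $L$ for some $\omega>0$. Then $\chi_2'-\omega l_1\chi_1'$ dominates an element of $T$, which is impossible at $+\infty$. Thus $c_2>0$.

If some orbit equals $\mathcal G$, its space $T$ is solvable and the theorem is proved. We treat the other possibilities next.

**Step 5: Orbits with a boundary.** Suppose that $\mathcal O\ne\mathcal G$. Choose a segment with $P_\varepsilon\in\mathcal O$ for $\varepsilon>0$ and $P_0\notin\mathcal O$, translated so that $\rho(P_0)=0$. Write $\theta_\varepsilon=\Gamma(P_\varepsilon)$, and let $L_0$ be the flat level set of $P_0$, with space $T_0$.

By Lemma B.2(iii), $s_\varepsilon\to0$ and
$$s\,U(y/s)\to\gamma(U)\,\ell(y)\quad\text{as }s\to0,\qquad U\in T .\tag{A.8}$$
Here $\gamma$ is a nonzero linear form, and $\ell$ is homogeneous with positive slopes. Below, convergence of functions means convergence of all expectations under $\mathcal G$.

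Put $U^\varepsilon(y)=U((y-r_\varepsilon)/s_\varepsilon)$. If $\gamma(U)\ne0$, every limit of multiples of $U^\varepsilon$ is a multiple of $\ell$. Since $V(\theta_\varepsilon,\cdot)\to V(\theta_0,\cdot)$, we have $\ell\in T_0$. By Lemma B.1, all influence functions on $L_0$ are multiples of $\ell$.

*The case $d=3$ is impossible.* For $P\in L_0$, we have $\zeta(P)=0$. Otherwise, $g\mapsto\Gamma(gP)$ would cover a neighbourhood of $\theta_0$, and $L_0$ would lie in $\mathcal O$. Hence $T_0$ is dilation invariant.

Let $e\neq0$ be orthogonal to $\nabla f(\theta_0)$, and put $W=e\cdot V(\theta_0,\cdot)$. Then $T_0=\operatorname{span}(\ell,W)$. As $\partial_s$ spans the kernel of $\nabla f(\theta_\varepsilon)$, multiples of $B^\varepsilon$ converge to $W$. Thus $\gamma(B)=0$ and $\gamma(A)\ne0$.

By Lemma B.3(iii), for every $P\in L_0$ the vector $\xi(P)$ is the limit of the coordinate vectors $\partial_r$ at $\theta_\varepsilon$. So $\xi(P)\cdot V(\theta_0,\cdot)$ is a limit of multiples of $A^\varepsilon$, and is therefore a multiple of $\varphi_P$. This means that $\Lambda(P)\xi(P)$ is parallel to $\nabla f(\theta_0)$, and (A.3) gives $\mathbb E_PW'=0$.

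By Lemma B.3(ii), $W'=bW+b'\ell$ for constants $b,b'$. Then $W$ is continuous, and $W(0)=0$ by dilation invariance. Consequently,
$$W(y)=b'\int_0^ye^{b(y-t)}\ell(t)\,dt$$
has constant sign, a contradiction.

*Therefore $d=2$.* Normalize $v_1,v_2$ to unit length for $\Lambda(P_\varepsilon)$. Along a subsequence, they converge to an orthonormal basis for $\Lambda(P_0)$. Hence multiples of $\chi_1^\varepsilon$ and $\chi_2^\varepsilon$ have linearly independent limits. It follows that $\gamma(\chi_j)=0\ne\gamma(\chi_i)$, where $\{i,j\}=\{1,2\}$.

Applying (A.8) to $l_i\chi_j'=c_j\chi_i+a_j\chi_j$ gives $c_j=0$. As $\chi_j$ is locally bounded, is $o(|x|)$ and changes sign, we obtain $l_i=x-x_i$ and
$$\chi_j=\kappa_+(x-x_i)_+^{a_j}-\kappa_-(x-x_i)_-^{a_j},\qquad 0\le a_j<1,\quad\kappa_+\kappa_->0,$$
where the zeroth powers are indicators. This function is not locally Lipschitz, so $T$ has the form ($\mathcal C$-1).

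Since all $\varphi_P$ are proportional, (A.6) shows that $\psi$ is a multiple of $\chi_i$ and that $l_j=x$. Applying (A.8) to $x\chi_i'=a_i\chi_i+c_i\chi_j$ gives $a_i=1$. Thus $x\chi_i''=c_i\chi_j'$, and $c_i\neq0$ because $\psi$ is not homogeneous. If $a_j>0$, then $\chi_i''$ has opposite signs in the two tails, which contradicts convexity.

So $a_j=0$. Then $T$ contains $1_{\{x\le x_i\}}-\alpha$ for some $\alpha\in(0,1)$, and $\psi$ is piecewise linear with kinks only at $x_i\neq0$ and possibly at $0$. As $\psi-x\psi'\in T$, we get $\psi=h_{0,x_i}$ for some $w_0,w_2>0$ and $w_1\ge0$. Let $\rho^*$ be the corresponding mixed shortfall. We have shown that
$$\mathcal O=\{P:x_i\,(q_\alpha(P)-\rho^*(P))>0\},\qquad \rho=\rho^*\ \text{ and }\ \varphi_P\propto h_{\rho^*,q_\alpha}\ \text{ on }\mathcal O .\tag{A.9}$$

**Step 6: Crossing the boundary.** In the situation of (A.9), choose two laws with $\mathbb Eh_{0,0}(Y)=0$ whose values of $P(Y\le0)$ lie on opposite sides of $\alpha$. The segment between them has an interior point $P_0$ with $q_\alpha=\rho^*=0$. Parametrize the segment as $P_\varepsilon$, and put $\Delta(\varepsilon)=q_\alpha(P_\varepsilon)-\rho^*(P_\varepsilon)$.

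At $\varepsilon=0$, the derivative of $\rho^*$ vanishes and that of $q_\alpha$ does not, so $\Delta'(0)\ne0$. We orient the segment so that $P_\varepsilon\in\mathcal O$ for small $\varepsilon>0$, and scale the weights so that $\mathbb E_{P_0}h_{0,0}'=1$.

Fix $Q\in\mathcal G$ with $Q(Y>0)\neq1-\alpha$, and define
$$J(\varepsilon)=\mathbb E_Q\big[(Y-\rho(P_\varepsilon))\varphi_{P_\varepsilon}'-\varphi_{P_\varepsilon}\big].$$
This function is smooth, and it vanishes whenever $P_\varepsilon$ lies in a flat level set. Since
$$(y-r)h_{r,q}'-h_{r,q}=w_2(q-r)\Big(\frac{1_{\{y>q\}}}{1-\alpha}-1\Big),$$
the values for $\varepsilon>0$ give $J(0)=0$ and
$$J'(0)=w_2\,\Delta'(0)\Big(\frac{Q(Y>0)}{1-\alpha}-1\Big)\ne0 .\tag{A.10}$$

For small $\varepsilon<0$, the laws $P_\varepsilon$ therefore lie in level sets that are not flat. They belong to a single orbit $\tilde{\mathcal O}$, which does not contain $P_0$. By Step 5, this orbit has a description (A.9) with parameters $\tilde w$ and $\tilde\alpha$, which we scale in the same way.

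At the boundary point $P_0$, we have $q_{\tilde\alpha}=0=q_\alpha$, so $\tilde\alpha=\alpha$. Continuity of $\varphi_{P_\varepsilon}$ gives
$$\tilde w_0=w_0,\qquad\tilde w_1+\frac{\tilde w_2}{1-\alpha}=w_1+\frac{w_2}{1-\alpha}.$$
Computing (A.10) from the left then gives $\tilde w_2=w_2$.

Hence $\rho=\rho^*$ wherever $q_\alpha\ne\rho^*$. The influence functions of $q_\alpha$ and $\rho^*$ differ, so every other law is a limit of such laws along a segment. Thus $\rho=\rho^*$ on $\mathcal G$.

**Step 7: All level sets are flat.** Put $\ell_\pi(y)=\pi y_+-(1-\pi)y_-$. In this last case,
$$\varphi_P(y)=\frac{\ell_\pi(y-\rho)}{\mathbb E_P\ell_\pi'(Y-\rho)},\qquad \pi=\pi(P)=\frac{\mathbb E_P(Y-\rho)_-}{\mathbb E_P|Y-\rho|}\in[1/2,1).$$
Differentiate the identity $\mathbb E_P\ell_\pi(Y-\rho)=0$ along a segment. The contributions of $P$ and $\rho$ cancel, because $\varphi_P$ is the influence function. What remains is $\dot\pi\,\mathbb E_P|Y-\rho|=0$. So $\pi$ is constant, and $\rho$ is an expectile, which is a mixed shortfall. ∎

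### Proof of Theorem 2.7

For a mixed shortfall, $\rho\ge r$ holds exactly when $\mathbb Eh_{r,q}(Y)\ge0$ for all $q$. For ($\mathcal C$-1), it holds exactly when $\mathbb E\psi((Y-r)/s)\ge0$ for all $s$. Both conditions define convex sets of laws.

Conversely, suppose that there is a skew level set, on which $\rho=r$. Choose $P,P'$ in it and $Q\in\mathcal G$ with $\mathbb E_Q\varphi_{P'}>0>\mathbb E_Q\varphi_P$. For small $\varepsilon>0$, the law $P''=(1-\varepsilon)P'+\varepsilon Q$ satisfies $\rho(P'')>r$ and $\mathbb E_{P''}\varphi_P<0$. Mixing $P$ with a small amount of $P''$ then lowers $\rho$ below $r$. Quasi-concavity therefore excludes skew level sets, and the previous proof yields a mixed shortfall or ($\mathcal C$-1).

In the latter case, write $A=p_1\psi+p_2x\psi'$ and $B=p_3\psi+p_4x\psi'$ in (A.5). We have $0<\mathbb EXB'=p_4\mathbb EX^2\psi''$, so $p_4\neq0$. The relation $xA'-B'\in T$ then gives (2.4) with $b_0=-p_2/p_4$. ∎

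### Proof of Theorem 2.8

The objective (2.5) is strongly convex on $\mathbb R^2$. Its minimizer satisfies $s=\int z\,\mathbb E(Y-r-zs)_+\nu(dz)>0$. For $s>0$, the gradient of the loss is $-2s(A,B)(x)$, where
$$A=x+\int(x-z)_+\nu(dz),\qquad B=-1+\int z(x-z)_+\nu(dz).$$
So $T=\operatorname{span}(A,B)$ is solvable. Condition ($\mathcal H$) holds with $k=1$, since $B'=xA'-A$ and $2M$ is the Hessian of (2.5).

The functions $\psi_1=A+B$ and $\psi_2=A-B$ are convex and increasing, and
$$x\psi_1'-\psi_1=1+\int_{z<x}z(1+z)\,\nu(dz)\ge1,\qquad x\psi_2'-\psi_2=-1+\int_{z<x}z(1-z)\,\nu(dz)\le-\tfrac34 .$$
Hence ($\mathcal C$-2) holds, $\rho_\nu=\rho_T$, and Theorem 2.5 applies.

At a fixed law $P$, the influence function is a multiple of $(A+bB)((y-r)/s)$ with $|b|<1$. Its second derivative is proportional to the image of $(1+bz)\nu(dz)$ under $z\mapsto r+sz$. The influence function and $r$ are determined by $\rho_\nu$. Thus $\nu$ is determined once $b$ and $s$ are given. ∎

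## Appendix B. Technical Results

**Lemma B.1.** Let $T$ be two-dimensional with $L(T)\ne\emptyset$, and let $\varphi\in T$ be nonzero, convex and nondecreasing.

1. No nonzero element of $T$ has constant sign, and any two homogeneous elements are proportional.
2. Near $-\infty$, $\varphi$ is negative, bounded away from zero and of at most linear growth. Near $+\infty$, it grows at least linearly.
3. If $\mathbb E_PX\varphi'=0$ for some $P\in L(T)$, then either $\varphi$ is homogeneous, or $\varphi(0)>0$ and $x^2\varphi''\ne0$. In the second case, $\varphi$ and $x\varphi'$ are linearly independent.
4. If $T$ is dilation invariant, its continuous elements vanish at zero.

*Proof.* Laws in $\mathcal G$ have positive densities, and two independent homogeneous functions span a space containing $x_+$. This gives the first claim, and the second follows because $\varphi$ changes sign.

For the third claim, note that $\varphi-x\varphi'\le\varphi(0)$ and that the left side has mean zero. So $\varphi(0)\geq0$. If $\varphi(0)=0$ or $x^2\varphi''=0$, then $\varphi=x\varphi'$, and $\varphi$ is homogeneous. If $\varphi(0)>0$, then $x\varphi'$ is nonzero and tends to zero at the origin, so it is not a multiple of $\varphi$.

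For the fourth claim, $U(cx)\to U(0)$ as $c\to0$. The constant $U(0)$ therefore belongs to $T$ and must vanish. ∎

**Lemma B.2.** Let $T$ have the form ($\mathcal C$-1) or ($\mathcal C$-2) with $L(T)\ne\emptyset$, but do not assume solvability. Let $\mathcal O$ be the set of laws for which a solution $(r,s)$ exists.

(i) For every basis of $T$, the matrix (2.1) is nonsingular on $L(T)$.

(ii) The solution is unique, and $r=\rho_T$. The set $\mathcal O$ is open in the parameters of the mixture, and the solution is smooth in them.

(iii) Suppose that a segment satisfies $P_\varepsilon\in\mathcal O$ for $\varepsilon>0$ and $P_0\notin\mathcal O$. Then $s_\varepsilon\to0$, the elements of $T$ grow at most linearly, and (A.8) holds.

*Proof.* (i) For ($\mathcal C$-1), the determinant in the basis $\psi,x\psi'$ is $\mathbb E\psi'\,\mathbb EX^2\psi''$, which is positive by Lemma B.1. For ($\mathcal C$-2), we have $\mathbb E\psi_i'>0$ and $\mathbb EX\psi_1'>0>\mathbb EX\psi_2'$.

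(ii) Let $(r,s)$ be a solution. Choose a convex combination $\varphi$ of $\psi_1$ and $\psi_2$ with $\mathbb EX\varphi'=0$. If $(\tilde r,\tilde s)$ is feasible in the definition of $\rho_T$, the tangent inequality at $X$ gives
$$0\ge\tilde s\,\mathbb E\varphi\Big(\frac{Y-\tilde r}{\tilde s}\Big)\ge\mathbb E\big[\varphi'(X)\big((s-\tilde s)X+r-\tilde r\big)\big]=(r-\tilde r)\,\mathbb E\varphi'(X).$$
Thus $r=\rho_T(Y)$.

The function $s\mapsto s\,\mathbb E\psi_1((Y-r)/s)$ is convex and vanishes at each solution. For ($\mathcal C$-2), its derivative there is negative. For ($\mathcal C$-1), its derivative there is zero and its second derivative is positive. In both cases, $s$ is unique. Openness and smoothness follow from (i) and the implicit function theorem.

(iii) We have $\psi_2(0)>0$. This follows from Lemma B.1 for ($\mathcal C$-1), and from $0>\mathbb EX\psi_2'\ge-\psi_2(0)$ for ($\mathcal C$-2). Jensen's inequality therefore gives $\rho_T(Y)\ge\mathbb EY$. Every sufficiently large $r$ is feasible with $s=1$. So $\rho_T$ is finite, and $r_\varepsilon$ is bounded.

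Pass to any subsequence along which $r_\varepsilon\to r_0$. The scales $s_\varepsilon$ cannot accumulate in $(0,\infty)$, since $P_0\notin\mathcal O$. They cannot accumulate at infinity, since $\psi_2(0)>0$. Thus $s_\varepsilon\to0$.

As $s\downarrow0$, the function $s(\psi_i(y/s)-\psi_i(0))$ increases to
$$\psi_i^\infty(y)=\kappa_i^+y_+-\kappa_i^-y_-,\qquad \kappa_i^-<\infty,\quad 0<\kappa_i^+\le\infty .$$
Fatou's lemma, applied to $\mathbb E_{P_\varepsilon}[s_\varepsilon\psi_i((Y-r_\varepsilon)/s_\varepsilon)]=0$, shows that $\kappa_i^+<\infty$. Dominated convergence then gives $\mathbb E_{P_0}\psi_i^\infty(Y-r_0)=0$. Hence $\kappa_i^->0$, and $\psi_1^\infty$ and $\psi_2^\infty$ are proportional. For ($\mathcal C$-1), we also have $y\psi'(y/s)\to\psi^\infty(y)$. This proves (A.8). ∎

**Lemma B.3.** Let Assumption 2.1 hold, and let $\theta\in\Gamma(\mathcal G)$.

(i) It holds that $L_\theta=L(T_\theta)$.

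(ii) If an affine functional $\Phi$ on $\mathcal G$ is nonnegative on $L_\theta$, there is $\tau\in T_\theta$ with $\Phi(Q)\ge\mathbb E_Q\tau$ for all $Q\in\mathcal G$. If $\Phi$ vanishes on $L_\theta$, equality holds.

(iii) For $P\in L_\theta$ and $\theta'\to\theta$, there are laws in $L_{\theta'}$ that converge to $P$ and are mixtures of finitely many fixed normal laws. Near $\theta$, there is also a selection from $L_{\theta'}$ whose weights are smooth in $\theta'$.

*Proof.* (i) The inclusion $L_\theta\subseteq L(T_\theta)$ is the first-order condition. Join $P\in L_\theta$ to $Q\in L(T_\theta)$ by a segment. The point $\theta$ is critical for every law on it. The part of the segment on which $\Gamma=\theta$ is closed by continuity, and it is open because nondegenerate critical points are locally unique. So $Q\in L_\theta$.

(ii) By Lemma B.1, zero is an interior point of the convex set $\bar V(\theta,\mathcal G)$. The convex set
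$$\{(\bar V(\theta,Q),\Phi(Q)+u):Q\in\mathcal G,\ u>0\}$$
does not contain the origin. Separation gives $(n,n_0)\ne0$ with $n_0\ge0$ and $n\cdot\bar V(\theta,Q)+n_0\Phi(Q)\ge0$ for all $Q$. The interior point excludes $n_0=0$, and we take $\tau=-n\cdot V(\theta,\cdot)/n_0$.

Every $Q$ occurs with positive weight in some mixture belonging to $L_\theta$. If $\Phi$ vanishes on $L_\theta$, this forces equality at $Q$.

(iii) Choose $Q_1,\dots,Q_m$ such that zero is interior to the convex hull of the vectors $\bar V(\theta,Q_j)$. For $\theta'$ near $\theta$, the equation
$$\bar V(\theta',P)+\sum_j\varepsilon_j\bar V(\theta',Q_j)=0$$
has solutions $\varepsilon_j\ge0$ that tend to zero as $\theta'\to\theta$. The normalized mixtures belong to $L_{\theta'}$, again by continuity of $\Gamma$ and local uniqueness of critical points. Starting instead from a strictly positive solution at $\theta$, the implicit function theorem gives the smooth selection. ∎
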